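\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wX}{\widetilde X}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\sign}{sign}

\title[Widths of flat tori via signed graphs]{Widths of flat tori and their finite quotients via signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

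\begin{document}

\begin{abstract}
We give a short proof of Sun's lattice-polygon formula for the Almgren--Pitts widths of flat two-dimensional tori and their finite isometric quotients. For the lower bound, we sample a sweepout on finitely many closed geodesics and turn the resulting signs into a nonzero trigonometric polynomial. One lemma about finite graphs replaces the analysis of integral currents in the original proof, and no interpolation theorem is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The easiest way to sweep out a surface by curves is to take the zero sets of the functions in a linear space. A space of dimension $p+1$ gives a $p$-parameter family, whose longest curve bounds the {\bf $p$-width} $\omega_p$ from above \cite{Gromov88,Guth09}. It is much harder to show that no other family does better. This was done for the round sphere by Chodosh--Mantoulidis \cite{CM23}, and Marx-Kuo then computed the widths of the projective plane and the hemisphere \cite{MK25,MK26}. Recently, Sun \cite{Sun26} determined all the widths of flat tori and their finite quotients. The purpose of this paper is to give a simpler proof of his results.

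Let $T^2=\R^2/\Lambda$ be a flat torus of area $A$. Let $\cC$ be the set of functions $u:T^2\to\{\pm1\}$ of bounded variation, with the $L^1$ metric, and let $\bM(u)=\frac12|Du|(T^2)$ be the perimeter of $\{u=1\}$. Let $\cZ$ be the component of zero in the space of mod $2$ one-cycles, with the flat topology. The map $u\mapsto\partial\{u=1\}$ is a double cover $\cC\to\cZ$ with deck transformation $u\mapsto-u$ \cite[Section 5]{MN21}. Write $\lambda\in H^1(\cZ;\Z_2)$ for its class. A continuous map $\Phi:X\to\cZ$ on a finite complex is therefore the same as a double cover $\wX\to X$, of class $\Phi^*\lambda$, together with a continuous map
\begin{equation}\label{eq:family}
\wX\to\cC,\qquad x\mapsto u_x,\qquad u_{-x}=-u_x,
\end{equation}
where $x\mapsto-x$ denotes the deck transformation. We call $\Phi$ a {\bf $p$-sweepout} if $(\Phi^*\lambda)^p\neq0$ and mass does not concentrate, meaning that the mass of the slices in balls of radius $r$ tends to zero uniformly as $r\to0$. Then $\omega_p(T^2)$ is the infimum of $\sup_x\bM(u_x)$ among $p$-sweepouts \cite{MN17,LMN}.

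A {\bf symmetric lattice polygon} is the convex hull $P$ of a nonempty finite subset of $\Lambda$, with $P=-P$. It may be a point or a segment, and the perimeter of a segment is twice its length.

\begin{theorem}[Sun]\label{thm:main}
For every lattice $\Lambda\subset\R^2$ and every $p\geq1$,
\[
\omega_p(T^2)=\frac12\min\bigl\{\Per(P):P\text{ a symmetric lattice polygon},\ \#(P\cap\Lambda)\geq p+1\bigr\}.
\]
\end{theorem}

Now let $G$ be a finite group of isometries $g(y)=L_gy+t_g$ of $T^2$, where $L_g\in O(2)$. The widths of $Q=T^2/G$ are defined in the same way, from the boundaries relative to $\partial Q$ of sets of finite perimeter in $Q$. Cone points count as interior points. Let $G$ act on $\Lambda$ by $g\cdot z=(\det L_g)L_gz$, and put
\[
\Lambda_G=\{z\in\Lambda:\det(z,t_g)\in A\Z\text{ for all $g$ with }g\cdot z=z\}.
\]
For a polygon $P$ invariant under this action, let $q_G(P)$ be the number of orbits in $P\cap\Lambda_G$.

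\begin{theorem}[Sun]\label{thm:quotient}
For every $p\geq1$,
\[
\omega_p(Q)=\frac1{2|G|}\min\left\{\Per(P):
\begin{array}{l}
P\text{ a $G$-invariant symmetric lattice polygon},\\
q_G(P)\geq p+1
\end{array}\right\}.
\]
\end{theorem}

\subsection{Idea of the proof}

For a symmetric polygon $K$ with vertices in the dual lattice, let $V_K$ be the space of real trigonometric polynomials with frequencies in $K$. The boundaries $\partial\{f>0\}$, $f\in V_K$, have length at most $\frac A2\Per(K)$, which gives the upper bound. For the lower bound we go in the opposite direction. From any family \eqref{eq:family} with $\sup\bM<W$, we construct a continuous odd map
\begin{equation}\label{eq:goal}
F:\wX\to\bigcup_{\frac A2\Per(K)<W}V_K\setminus\{0\}.
\end{equation}
If these finitely many spaces all have dimension at most $p$, a generic linear projection turns $F$ into an odd map to $\R^p\setminus\{0\}$, so the family is not a $p$-sweepout.

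To construct $F$, we record the signs of a slice $u_x$ at the vertices of a finite graph made of closed geodesics. Counting sign changes along closed walks defines a polygon $K$. At an extreme point $\xi$ of $K$, two of the defining inequalities are equalities, and the two corresponding walks must cross. This forces $\xi$ to lie in the dual lattice. It also singles out a logarithm of $u_x(y)e^{-2\pi i\langle\xi,y\rangle}$ on a subgraph, up to a constant in $2\pi i\Z$. The usual Fourier coefficient of $u_x$ is the arithmetic mean of this function, and it may vanish. We use the geometric mean, which cannot vanish.

\subsection{Relation to earlier work}

The formulas and the upper bound are Sun's, the latter building on \cite{Gromov88,Guth09}; Section \ref{S:upper} is a variant of his argument. We also take from \cite{Sun26} the plan of attaching a polygon to a slice, estimating its perimeter by Cauchy's formula, and extracting an odd map from its extreme points. Our geometric mean plays the role of his area invariant.

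The simplification lies in how this plan is carried out. The proof in \cite{Sun26}, the only earlier one we know, first improves the continuity of the sweepout by an interpolation theorem. It then decomposes integral currents into loops, constructs canonical fillings and proves their continuity, corrects the area invariant by solving a cocycle equation, and glues maps to $S^0$ and $S^1$ along a stratification. Quotients require a smoothing of the singular points and a further local construction. None of these steps occurs below. Beyond the description \eqref{eq:family}, we use only textbook facts: basic properties of $BV$ functions and the area and coarea formulas \cite{AFP00}, Sard's theorem, Cauchy's formula, and the fact that a left-right and a top-bottom crossing of a rectangle meet.

Several of our tools have a history, although we prove what we need. Polygons defined by crossing numbers on the torus, and the integrality of their vertices, go back to Schrijver \cite{Sch92,Sch93}; see also Thurston \cite{Thu86} and Cossarini--Dehornoy \cite{CD16}. Lemma \ref{lem:phase} uses the classical shortest-path potential, and it is an analogue of the freezing of dimer height functions of extreme slope \cite{KOS06}. Replacing finitely many slices by smooth ones appears in Dey's work \cite{Dey22}, and the selection in Proposition \ref{prop:graphs} is an easy case of the Lov\'asz local lemma \cite{EL75}. Talipov \cite{Tal26} replaces sweepouts of any closed manifold by nodal families, without a bound on the frequencies such as the one in \eqref{eq:goal}. Our lower bound never uses the non-concentration of mass. That this hypothesis does not affect the widths of a closed manifold is a result of Zhou; see \cite[Remark 1.5]{Tal26}.

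\subsection{Organization of the paper}

Section \ref{S:upper} fixes notation and proves the upper bound. Section \ref{S:graphs} associates trigonometric polynomials to signed graphs. Section \ref{S:lower} constructs the map \eqref{eq:goal} and proves Theorem \ref{thm:main}. The group $G$ costs only a few lines, so we carry it along; for Theorem \ref{thm:main} the reader may take it to be trivial. Section \ref{S:quotient} deduces Theorem \ref{thm:quotient}.

\section{The upper bound}\label{S:upper}

Let $\Lambda^*=\{\xi:\langle\xi,\Lambda\rangle\subset\Z\}$ be the dual lattice. If $J$ is the rotation by $\pi/2$, then $\Lambda^*=J\Lambda/A$. The characters $e_\xi(y)=e^{2\pi i\langle\xi,y\rangle}$, $\xi\in\Lambda^*$, satisfy
\begin{equation}\label{eq:action}
e_\xi\circ g=e^{2\pi i\langle\xi,t_g\rangle}e_{L_g^{-1}\xi}\qquad(g\in G).
\end{equation}
Let $\cK$ be the set of possibly degenerate convex polygons $K=-K$ with vertices in $\Lambda^*$ such that $L_gK=K$ for all $g\in G$. From now on, $V_K$ is the space of real $G$-invariant functions in the span of $\{e_\xi:\xi\in K\cap\Lambda^*\}$. A family \eqref{eq:family} is {\bf invariant} if every $u_x$ is $G$-invariant.

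For a compact convex set $K$ with support function $h_K(w)=\max_{\xi\in K}\langle\xi,w\rangle$, Cauchy's formula states that
\begin{equation}\label{eq:cauchy}
\Per(K)=\int_{S^1}h_K(w)\,dw.
\end{equation}

\begin{theorem}\label{thm:upper}
If $K\in\cK$ and $\dim V_K\geq p+1$, then there is an invariant $p$-sweepout with $\sup\bM\leq\frac A2\Per(K)$.
\end{theorem}

\begin{proof}
Let $\wX$ be the unit sphere of $V_K$, and put $u_f=\sign f$. Each $f\in\wX$ vanishes only on a null set, so $f\mapsto u_f$ is odd and $L^1$-continuous. The class of the antipodal cover has nonzero $p$-th power because $\dim\wX\geq p$.

Let $w\in\Lambda$ and $a\in T^2$. The function $t\mapsto f(a+tw)$ on $\R/\Z$ is a trigonometric polynomial of degree at most $h_K(w)$, so it is constant or has at most $2h_K(w)$ critical points. Hence $f_\varepsilon=\tanh(f/\varepsilon)$ has variation at most $4h_K(w)$ along this loop. For an open set $B\subset T^2$ we obtain
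\begin{equation}\label{eq:slice}
\int_B|\partial_wf_\varepsilon|=\int_{T^2}\int_0^1\bigl(1_B|\partial_wf_\varepsilon|\bigr)(a+tw)\,dt\,da\leq4h_K(w)\area(B+\R w).
\end{equation}
In particular $\int_{T^2}|\partial_wf_\varepsilon|\leq4Ah_K(w)$, and this extends to all $w\in\R^2$ by homogeneity and continuity. Integrating over $w\in S^1$ gives $\int|\nabla f_\varepsilon|\leq A\Per(K)$. Since $f_\varepsilon\to u_f$ in $L^1$, lower semicontinuity gives $\bM(u_f)\leq\frac A2\Per(K)$.

If $B$ is a ball of radius $r$, then $\area(B+\R w)\leq2r|w|$. Applying \eqref{eq:slice} to a basis of $\Lambda$, we get $|Du_f|(B)\leq Cr$ with $C$ independent of $f$ and $B$. So mass does not concentrate.
\end{proof}

\section{Construction of trigonometric polynomials from signed graphs}\label{S:graphs}

\subsection{The polygon of a signed graph}

A {\bf signed graph} is a finite graph $\Gamma$ embedded in $T^2$, with a sign $s(y)=\pm1$ at each vertex $y$. Loops and multiple edges are allowed, and we require that $\Gamma$ contain two closed walks with linearly independent homology classes. We write $\Gamma\subset\Gamma'$ for a subgraph with the induced signs, and $-\Gamma$ for the same graph with the opposite signs.

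For a walk $\gamma$ in $\Gamma$, let $n(\gamma)$ be the number of its steps that join vertices of opposite signs. Let $d(\gamma)\in\R^2$ be the displacement of a lift of $\gamma$ to the plane. If $\gamma$ is closed, then $d(\gamma)\in\Lambda$ is its homology class. For $\xi\in\R^2$, define the {\bf cost}
\[
c_\xi(\gamma)=\pi n(\gamma)-2\pi\langle\xi,d(\gamma)\rangle,
\]
which is additive under concatenation.

\begin{definition}
The {\bf polygon of $\Gamma$} is
\[
K(\Gamma)=\{\xi\in\R^2:c_\xi(\gamma)\geq0\text{ for every closed walk $\gamma$ in }\Gamma\}.
\]
A closed walk $\gamma$ is {\bf $\xi$-tight} if $c_\xi(\gamma)=0$ and $d(\gamma)\neq0$. We denote by $H_\xi(\Gamma)$ the subgraph formed by all $\xi$-tight walks.
\end{definition}

Every closed walk splits into closed walks without repeated vertices, and there are finitely many of those. So $K(\Gamma)$ is cut out by finitely many linear inequalities. It contains $0$. Reversing walks shows that it is symmetric, and the two independent classes then show that it is bounded. Thus it is a possibly degenerate convex polygon. Clearly $\Gamma\subset\Gamma'$ implies $K(\Gamma')\subset K(\Gamma)$.

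\subsection{The phase at an extreme point}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:phase}
Let $\xi$ be an extreme point of $K(\Gamma)$. Then $\xi\in\Lambda^*$, the graph $H=H_\xi(\Gamma)$ is nonempty, and there is a real function $\phi$ on its vertices such that
\begin{enumerate}[label=(\alph*)]
\item $\phi(y')-\phi(y)=c_\xi(\sigma)$ for every step $\sigma$, from $y$ to $y'$, of a $\xi$-tight walk;
\item $s=e^{i\phi}e_\xi$ at every vertex of $H$.
\end{enumerate}
This function is unique up to adding a constant in $2\pi\Z$.
\end{lemma}

We call $\phi$ a {\bf phase} of $\Gamma$ at $\xi$.

\begin{proof}
There are two $\xi$-tight walks $\gamma_1,\gamma_2$ with linearly independent displacements. Otherwise, some nonzero vector would be orthogonal to the displacements of all $\xi$-tight walks. We could move $\xi$ slightly along this vector, in both directions, without violating any of the finitely many inequalities defining $K(\Gamma)$. This is impossible at an extreme point.

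A tight walk $\gamma$, repeated forever, lifts to bi-infinite paths in $\R^2$. Each lift stays in a strip parallel to $d(\gamma)$ and runs from one end of the strip to the other. Two lifts with nonparallel strips cross the parallelogram common to the strips, one between each pair of opposite sides. So they meet, and since $\Gamma$ is embedded, they share a vertex. Thus every lift of $\gamma_1$ meets every lift of $\gamma_2$, and every lift of any other tight walk meets one of these. It follows that \emph{the full preimage $\widetilde H\subset\R^2$ of $H$ is connected}. In particular $H$ is connected, so (a) determines $\phi$ up to a constant, and (b) determines the constant modulo $2\pi$.

For existence, let $\phi(y)$ be the least cost of a walk in $\Gamma$ ending at $y$. The minimum exists because deleting a closed subwalk does not increase the cost. For every step $\sigma$ from $y$ to $y'$ we have $\phi(y')-\phi(y)\leq c_\xi(\sigma)$. Along a tight walk both sides sum to zero, so equality holds at each step. This is (a).

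If such a step lifts to a step from $\tilde y$ to $\tilde y'$, then $e^{ic_\xi(\sigma)}=s(y)s(y')e^{-2\pi i\langle\xi,\tilde y'-\tilde y\rangle}$. By (a), the function
\[
\tilde y\mapsto s(y)\,e^{i\phi(y)}\,e^{2\pi i\langle\xi,\tilde y\rangle}
\]
takes equal values at the two ends of every edge of $\widetilde H$, so it is constant. Comparing its values at $\tilde y$ and $\tilde y+w$, for $w\in\Lambda$, gives $\xi\in\Lambda^*$. After adding a real number to $\phi$, the constant value is $1$. This is (b).
\end{proof}

\subsection{The polynomial of a weighted chain}

Consider a chain of signed graphs $\Gamma^1\subset\dots\subset\Gamma^r$ with weights $\mu_1,\dots,\mu_r\geq0$, not all zero. For $\xi\in\Lambda^*$, let $S_\xi$ be the set of $j$ such that $\xi$ is an extreme point of $K(\Gamma^j)$.

Suppose that $S_\xi\neq\emptyset$, and choose a phase $\phi$ at $\xi$ of the largest $\Gamma^j$ with $j\in S_\xi$. A $\xi$-tight walk remains $\xi$-tight in any larger graph, so $\phi$ restricts to a phase of $\Gamma^j$ for every $j\in S_\xi$. Let $\theta_j$ be the average of $\phi$ over the vertices of $H_\xi(\Gamma^j)$, and put
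\begin{equation}\label{eq:coefficient}
\alpha_\xi=\tau\exp\Bigl(\frac i\tau\sum_{j\in S_\xi}\mu_j\theta_j\Bigr),\qquad\text{where }\tau=\sum_{j\in S_\xi}\mu_j.
\end{equation}
Set $\alpha_\xi=0$ if $S_\xi=\emptyset$ or $\tau=0$. Another choice of $\phi$ adds the same multiple of $2\pi$ to all the $\theta_j$, so $\alpha_\xi$ is well defined. The {\bf polynomial of the weighted chain} is the finite sum $f=\sum_\xi\alpha_\xi e_\xi$.

\begin{proposition}\label{prop:chain}
Suppose that the graphs $\Gamma^j$ and their signs are $G$-invariant.
\begin{enumerate}[label=(\roman*)]
\item The polynomial $f$ depends continuously on the weights, and it does not change when a graph of weight zero is removed from the chain.
\item Replacing every $\Gamma^j$ by $-\Gamma^j$ replaces $f$ by $-f$.
\item $K(\Gamma^1)\in\cK$ and $f\in V_{K(\Gamma^1)}\setminus\{0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
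(i) The $\theta_j$ do not depend on the weights, and $|\alpha_\xi|=\tau$, so \eqref{eq:coefficient} is continuous even at $\tau=0$. After removing a graph of weight zero, we may compute \eqref{eq:coefficient} with the restriction of the same $\phi$.

(ii) The costs do not change, and $\phi+\pi$ is a phase for the opposite signs.

(iii) If $\mu_j>0$ and $\xi$ is an extreme point of $K(\Gamma^j)$, then $\alpha_\xi\neq0$. So $f\neq0$. All its frequencies lie in $K(\Gamma^1)$, the largest of the polygons. The $(-\xi)$-tight walks are the reverses of the $\xi$-tight walks, and $-\phi$ is a phase at $-\xi$. Hence $\alpha_{-\xi}=\overline{\alpha_\xi}$, also for $\xi=0$, and $f$ is real.

Let $g\in G$ and $\eta=L_g^{-1}\xi$. Then $c_\eta(\gamma)=c_\xi(g\gamma)$ for every walk $\gamma$. So $L_g$ preserves each $K(\Gamma^j)$, which therefore lies in $\cK$ by Lemma \ref{lem:phase}. Moreover $S_\eta=S_\xi$, and $g$ maps $H_\eta(\Gamma^j)$ onto $H_\xi(\Gamma^j)$. By \eqref{eq:action}, $\phi\circ g+2\pi\langle\xi,t_g\rangle$ is a phase at $\eta$. Thus $\alpha_\eta e_\eta=(\alpha_\xi e_\xi)\circ g$, and summing over $\xi$ gives $f=f\circ g$.
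\end{proof}

\section{The lower bound}\label{S:lower}

\begin{theorem}\label{thm:lower}
For every invariant family \eqref{eq:family} with $\sup_x\bM(u_x)<W$, there is a continuous odd map
\[
F:\wX\to\bigcup\bigl\{V_K\setminus\{0\}:K\in\cK,\ \tfrac A2\Per(K)<W\bigr\}.
\]
\end{theorem}

We fix such a family, and numbers $W_0$ and $\kappa>1$ with $\sup_x\bM(u_x)<W_0$ and $\kappa W_0<W$. In view of Proposition \ref{prop:chain}, the task is to replace the slices by signed graphs that have small polygons and that agree where they meet.

\subsection{Random nets of geodesics}

There are primitive vectors $w_1,\dots,w_m\in\Lambda$, not all parallel, and numbers $b_j>0$ such that
\begin{equation}\label{eq:riemann}
\Per(K)\leq\sum_jb_jh_K(w_j)\leq\kappa\Per(K)\qquad\text{for all compact convex }K=-K.
\end{equation}
Indeed, divide $S^1$ into $m$ equal arcs and choose a lattice direction $w_j/|w_j|$ in each. Since $K$ lies in the disk of radius $\Per(K)/4$ about $0$, the function $h_K$ has Lipschitz constant at most $\Per(K)/4$. So the Riemann sum for \eqref{eq:cauchy} has error at most $\pi^2\Per(K)/m$. Taking $m$ large and rescaling the sum gives \eqref{eq:riemann}.

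For $a\in T^2$, let $\ell_j(a)$ be the closed geodesic $a+\R w_j$, and define the {\bf net}
\[
\cN(a)=\bigcup_{g\in G}\bigcup_{j=1}^mg\,\ell_j(a).
\]
Call an everywhere defined function $v:T^2\to\{\pm1\}$ {\bf regular} if $\{v=1\}$ is an open or closed region with smooth boundary $\Sigma_v$ of length at most $W_0$. Call $a$ {\bf good for $v$} if every $\ell_j(a)$ is transverse to $\Sigma_v$ and
\begin{equation}\label{eq:good}
\sum_jb_j\,\#(\ell_j(a)\cap\Sigma_v)<4W/A.
\end{equation}
We write $\PP$ for the uniform probability measure on $T^2$ or on $T^2\times T^2$.

\begin{lemma}\label{lem:nets}
Let $\beta=1-\kappa W_0/W>0$.
\begin{enumerate}[label=(\roman*)]
\item Every $u_x$ is an $L^1$ limit of $G$-invariant regular functions.
\item If $v$ is regular, then $\PP\{a:a\text{ is good for }v\}\geq\beta$.
\item There is a constant $C$ such that, for every Borel set $D\subset T^2$,
\[
\PP\{(a,a'):\cN(a)\cap\cN(a')\cap D\neq\emptyset\}\leq C\area(D).
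\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $\vartheta<1$ with $\bM(u_x)<\vartheta W_0$. Convolving $u_x$ with a radial mollifier gives a smooth $G$-invariant function $f$, arbitrarily close to $u_x$ in $L^1$, with $\int|\nabla f|<2\vartheta W_0$. By the coarea formula and Sard's theorem, some regular level $\{f=t\}$ with $|t|<\vartheta$ has length at most $W_0$. Let $v=1$ on $\{f>t\}$ and $v=-1$ elsewhere. Then $v\neq u_x$ only where $|f-u_x|\geq1-\vartheta$.

(ii) Let $\nu$ be a unit normal of $\Sigma_v$. The map $(y,t)\mapsto y-tw_j$ from $\Sigma_v\times\R/\Z$ to $T^2$ has Jacobian $|\langle w_j,\nu\rangle|$. By Sard's theorem, transversality holds for almost every $a$. By the area formula, the left side of \eqref{eq:good} has mean
\[
\frac1A\int_{\Sigma_v}\sum_jb_j|\langle w_j,\nu\rangle|\leq\frac{4\kappa W_0}A,
\]
where we applied \eqref{eq:riemann} to the segment $[-\nu,\nu]$. Now use Markov's inequality.

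(iii) The geodesics $g\ell_j(a)$ and $g'\ell_{j'}(a')$ are independent, uniformly distributed translates of two fixed closed geodesics. If they are parallel, they are almost surely disjoint. Otherwise they meet in a fixed finite number of points. The expected number of these points in $D$ is then a finite translation-invariant measure of $D$, hence a constant multiple of $\area(D)$. Sum over $g,g',j,j'$.
\end{proof}

\subsection{Compatible signed graphs}

Two generic nets meet in a bounded number of points, and two slices that are close in $L^1$ are likely to agree at all of them. This is the reason that flat continuity is enough.

\begin{proposition}\label{prop:graphs}
There are a finite set $I$ with an involution $k\mapsto-k$, continuous functions $\rho_k:\wX\to[0,1]$ with no common zero, and $G$-invariant signed graphs $\Gamma_k$, for $k\in I$, such that
\begin{enumerate}[label=(\roman*)]
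\item $\rho_{-k}(-x)=\rho_k(x)$ and $\Gamma_{-k}=-\Gamma_k$;
\item for each $x$, the $\Gamma_k$ with $\rho_k(x)>0$ are contained in a common signed graph;
\item $\frac A2\Per(K(\Gamma_k))<W$ for all $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf The cover.} Triangulate $X$ with $N$ vertices. Send the two lifts of the $i$-th vertex to plus and minus the $i$-th basis vector of $\R^N$, and extend linearly on simplices. This embeds $\wX$ in $\R^N\setminus\{0\}$ so that the deck transformation is $x\mapsto-x$. Fix $\varepsilon>0$ with $3^N\varepsilon<\beta$.

For $\delta>0$ and $k\in\Z^N$, let
\[
\rho_k(x)=\max\{0,\,1-|x/\delta-k|_\infty\},\qquad O_k=\{x\in\wX:\rho_k(x)>0\},
\]
and let $I=\{k:O_k\neq\emptyset\}$. The sets $O_k$ cover $\wX$. Call $k\neq l$ {\bf neighbors} if $O_k\cap O_l\neq\emptyset$. This implies $|k-l|_\infty\leq1$, so each $k$ has fewer than $3^N$ neighbors, whatever $\delta$ is. We take $\delta$ so small that $O_k\cap O_{-k}=\emptyset$ for all $k$.

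For one index $k$ in each pair $\{k,-k\}\subset I$, use Lemma \ref{lem:nets}(i) to choose a $G$-invariant regular function $v_k$ within $L^1$ distance $\delta$ of some $u_x$ with $x\in O_k$. Put $v_{-k}=-v_k$. Since $x\mapsto u_x$ is uniformly continuous, the area of $\{v_k\neq v_l\}$ tends to zero with $\delta$, uniformly over neighbors $k,l$. By Lemma \ref{lem:nets}(iii), we can fix $\delta$ so that for all neighbors $k,l$ the set
\[
B_{kl}=\{(a,a'):v_k\neq v_l\text{ at some point of }\cN(a)\cap\cN(a')\}
\]
has $\PP(B_{kl})\leq\varepsilon^2$. This set is symmetric in $a$ and $a'$, and $B_{kl}=B_{lk}=B_{-k,-l}$.

{\bf The nets.} Go through the pairs $\{k,-k\}$ in any order. Choose a point $a_k=a_{-k}$ that is good for $v_k$ and satisfies one condition for each neighbor $l$ of $k$:
\begin{itemize}
\item if $a_l$ has not been chosen yet, then $\PP\{a':(a_k,a')\in B_{kl}\}\leq\varepsilon$;
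\item if $a_l$ has been chosen, then $(a_k,a_l)\notin B_{kl}$.
\end{itemize}
A condition of the first kind excludes a set of probability at most $\varepsilon$, by Fubini's theorem and Markov's inequality. So does a condition of the second kind, by the condition imposed when $a_l$ was chosen. Since $3^N\varepsilon<\beta$, Lemma \ref{lem:nets}(ii) shows that a choice is always possible. In the end,
\begin{equation}\label{eq:agree}
v_k=v_l\quad\text{on }\cN(a_k)\cap\cN(a_l)\qquad\text{for all neighbors }k,l.
\end{equation}

{\bf The graphs.} Regard $\bigcup_{k\in I}\cN(a_k)$ as a finite embedded graph, whose vertices are the points where two nonparallel geodesics of this union meet. Let $\Gamma_k$ be the subgraph $\cN(a_k)$, with the signs given by $v_k$. It is $G$-invariant, (i) is clear, and (ii) follows from \eqref{eq:agree}.

The geodesic $\ell_j(a_k)$ is a closed walk in $\Gamma_k$ with displacement $w_j$. By the definition of $K(\Gamma_k)$ and transversality,
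\[
2h_{K(\Gamma_k)}(w_j)\leq n(\ell_j(a_k))\leq\#(\ell_j(a_k)\cap\Sigma_{v_k}).
\]
Together with \eqref{eq:riemann} and \eqref{eq:good}, this gives (iii).
\end{proof}

\subsection{Proof of the torus formula}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Given $x\in\wX$, list the indices with $\rho_k(x)>0$ so that $\rho_{k_1}(x)\geq\dots\geq\rho_{k_r}(x)$. By Proposition \ref{prop:graphs}(ii), the unions $\Gamma^j=\Gamma_{k_1}\cup\dots\cup\Gamma_{k_j}$ form a chain of signed graphs. Give them the weights
\[
\mu_j=\rho_{k_j}(x)-\rho_{k_{j+1}}(x)\quad(j<r),\qquad\mu_r=\rho_{k_r}(x),
\]
whose sum is $\rho_{k_1}(x)>0$. Let $F(x)$ be the polynomial of this weighted chain.

The order of tied indices affects only graphs of weight zero, so $F$ is well defined by Proposition \ref{prop:chain}(i). The same statement shows that, for each list $(k_1,\dots,k_r)$ that occurs, the formula above is continuous and equal to $F$ on the closed set
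\[
\{x:\rho_{k_1}(x)\geq\dots\geq\rho_{k_r}(x),\ \rho_k(x)=0\text{ for all other }k\}.
\]
These finitely many closed sets cover $\wX$, so $F$ is continuous. It is odd by Propositions \ref{prop:graphs}(i) and \ref{prop:chain}(ii). Finally, $F(x)$ is a nonzero element of $V_{K(\Gamma_{k_1})}$ by Proposition \ref{prop:chain}(iii), and Proposition \ref{prop:graphs}(iii) bounds the perimeter of this polygon.
\end{proof}

We can now combine the two bounds. Put
\[
W_p=\frac A2\min\{\Per(K):K\in\cK,\ \dim V_K\geq p+1\}.
\]
There are competitors, since the invariant trigonometric polynomials are dense in the infinite-dimensional space of invariant continuous functions. The minimum is attained, since $\cK$ has only finitely many members below any given perimeter.

\begin{theorem}\label{thm:invariant}
The infimum of $\sup_x\bM(u_x)$ among invariant $p$-sweepouts of $T^2$ is $W_p$.
\end{theorem}

\begin{proof}
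By Theorem \ref{thm:upper}, the infimum is at most $W_p$. Suppose that an invariant family $\Phi$ has $\sup\bM<W_p$. Theorem \ref{thm:lower} gives a continuous, odd, nowhere zero map $F$ from $\wX$ to a finite union of spaces $V_K$, each of dimension at most $p$. Among the linear maps from the sum of these spaces to $\R^p$, those injective on a given $V_K$ form an open dense set. So some linear map $R$ is injective on each of them, and $RF/|RF|$ is a continuous odd map $\wX\to S^{p-1}$. Hence $\Phi^*\lambda$ is pulled back from $\mathbb{RP}^{p-1}$, and $(\Phi^*\lambda)^p=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $G$ trivial in Theorem \ref{thm:invariant}. The map $P\mapsto K=JP/A$ is a bijection from the symmetric lattice polygons to $\cK$, with $\Per(P)=A\Per(K)$ and $\#(P\cap\Lambda)=\dim V_K$.
\end{proof}

\section{Widths of the finite quotients}\label{S:quotient}

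It remains to express the two sides of Theorem \ref{thm:invariant} in terms of $Q$ and $q_G$. Both translations are routine, and they also appear in \cite[Section 5]{Sun26}.

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
Away from finitely many mirror geodesics and rotation centers, $T^2\to Q$ is a Riemannian covering of degree $|G|$. A $G$-invariant set has the same trace on both sides of a mirror, so the mirrors carry none of its perimeter, and neither do the rotation centers. Hence taking preimages identifies the sets of finite perimeter in $Q$ with the invariant ones in $T^2$. It commutes with complements, and it multiplies both the area and the perimeter relative to $\partial Q$ by $|G|$. The preimage of a ball is a union of at most $|G|$ balls of the same radius, so non-concentration of mass means the same on both spaces. Thus the $p$-sweepouts of $Q$ are exactly the invariant $p$-sweepouts of $T^2$, and Theorem \ref{thm:invariant} gives $\omega_p(Q)=W_p/|G|$.

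Since $J(g\cdot z)=L_gJz$, the map $P\mapsto K=JP/A$ is a bijection from the $G$-invariant symmetric lattice polygons to $\cK$, with $\Per(P)=A\Per(K)$. We must check that $\dim V_K=q_G(P)$. By \eqref{eq:action}, $G$ permutes the lines $\mathbb Ce_\xi$, $\xi\in K\cap\Lambda^*$. An invariant function with frequencies in the orbit of $\xi$ is determined by its coefficient at $\xi$. This coefficient must vanish unless $\langle\xi,t_g\rangle\in\Z$ whenever $L_g\xi=\xi$. If this condition holds, then $\sum_ge_\xi\circ g$ is a nonzero invariant function. For $\xi=Jz/A$, the condition says that $z\in\Lambda_G$. So the invariant complex polynomials with frequencies in $K$ form a space of complex dimension $q_G(P)$. This space is closed under conjugation, so its real part $V_K$ has real dimension $q_G(P)$.
\end{proof}

\end{document}
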